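\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}

\title{Slope strata of type C without a symplectic normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C.-F.~Yu, extending work of F.~Oort, proved that on the good reduction of
a PEL Shimura variety of type C, a point whose local $a$-numbers are at
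most one deforms to every lower admissible Newton polygon. We give a short
proof of this theorem, together with the smoothness and the dimension of
the local Newton strata. The symplectic normal form used by Oort and Yu is
replaced by a triangularity property of the polarization modulo $p$.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and a totally real number field $E$. Let $(B,*)$ be an
algebra with positive involution, where

(a) $B=E$, or

(b) $B$ is a totally indefinite quaternion algebra over $E$.

\noindent
We assume that $p$ is unramified in $E$ and that $B$ splits at every place
$v|p$; this is the hypothesis $p\nmid\Delta$ of \cite{yu}. The prime $2$ is
allowed. Choose a $*$-stable order $O_B$ which is maximal at $p$. Over
$\overline{\F}_p$, the abelian varieties of a fixed dimension with a
separable polarization and a compatible $O_B$-action form a stack $\cM$.

At a geometric point of $\cM$ the $p$-divisible group splits as
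$\bigoplus_{v|p}H_v$ under $O_E\otimes\Z_p=\prod O_v$. The Newton polygon
of the point is the tuple $(NP(H_v))_v$. A tuple $\ul\beta=(\beta_v)_v$ is
{\it admissible} if it comes from a quasi-polarized $p$-divisible
$O_B\otimes\Z_p$-group whose components have the same heights as the $H_v$.
For polygons with the same end points, $\beta\le\beta'$ means that $\beta$
is nowhere above $\beta'$. Tuples are compared componentwise.

Put $G_v=H_v$ in case (a). In case (b) the ring $M_2(O_v)$ acts on $H_v$,
and we write $H_v=G_v^2$. Let $U\subset\cM$ be the open set where
$a(G_v):=\dim\Hom(\alpha_p,G_v)\le1$ for all $v|p$. It contains the
ordinary locus, which is dense \cite{wedhorn}. Our aim is a simple proof of
the main result of \cite{yu}, which is Theorem~1.2 there.

\begin{thm}\label{global}
For every point $u\in U$ and every admissible $\ul\beta\le NP(u)$, there is
a generization $u'\in\cM$ of $u$ with $NP(u')=\ul\beta$.
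\end{thm}

In \cite{yu} the condition on $u$ is written $a(H_v)\le1$, which implies
ours.

We also prove the sharper local statement \cite[Theorem 5.6]{yu}. Let $k$
be an algebraically closed field of characteristic $p$, and put
$\cO=W(\F_{p^f})$. Let $\ul G=(G,\lambda,\iota)$ be a $p$-divisible group
over $k$ with an $\cO$-action $\iota$ and an $\cO$-linear principal
quasi-polarization $\lambda$. Its dimension has the form $g=fr$. Call a
Newton polygon from $(0,0)$ to $(2g,g)$, with slopes in $[0,1]$,
{\it $f$-admissible} if it is symmetric and its vertices lie in
$f\Z\times\Z$. Put
\[ S=\{(m,i)\in f\Z\times\Z\ ;\ 0\le i<m\le g\},\qquad |S|=fr(r+1)/2 . \]
Let $R$ be the universal deformation ring of $\ul G$ in characteristic $p$.
Write $\cU^{\ge\beta}$ for the reduced locus in $\cU=\Spec R$ where the
Newton polygon is $\ge\beta$.

\begin{thm}\label{local}
Suppose that $a(G)\le1$. Then $R=k[[t_s\,;\,s\in S]]$ for coordinates $t_s$
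with the following property. For every $f$-admissible $\beta\le NP(G)$, the
locus $\cU^{\ge\beta}$ is defined by the prime ideal
\[ \fp_\beta=(t_s\ ;\ s\in S\text{ lies strictly below }\beta), \]
and its generic point has Newton polygon $\beta$. In particular
$\cU^{\ge\beta}$ is formally smooth of dimension
$\sum_{l=1}^r\lfloor lf-\beta(lf)\rfloor$. For supersingular $\beta$ this
is $\sum_{l=1}^r\lfloor lf/2\rfloor$.
\end{thm}

The case $f=1$ is due to Oort \cite{oort}. Both Oort and Yu begin by
constructing, through successive approximation modulo powers of $p$, a
basis of the Dieudonn\'e module which is symplectic and on which Frobenius
is in normal form; see \cite[Lemma 2.3]{oort} and \cite[Theorem 4.5]{yu}.
This is the technical core of their proofs. Hamacher \cite{hamacher} later
obtained Theorem~\ref{global} at all points of $\cM$, by a much longer
argument using purity, the almost product structure of Newton strata and
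the dimensions of Rapoport--Zink spaces. Nie \cite{nie} found a related
description of Newton strata on Steinberg's cross-section of a loop group.

We neither construct nor use the symplectic normal form. We take an
arbitrary homogeneous generator of the Dieudonn\'e module and compute
Newton polygons as if $\lambda$ and $\iota$ were absent. This attaches a
function on $\cU$ to each of $g^2$ lattice points. The relations which
$\lambda$ and $\iota$ impose on these functions never have to be found, for
two reasons. An $f$-admissible polygon is determined by its vertices in
$S$, so only the functions indexed by $S$ matter. And these functions are
coordinates on $\cU$, as one sees on the tangent space
(Lemma~\ref{coordinates}).

To our knowledge this argument is new. The unpolarized computation,
Proposition~\ref{hull}, is Oort's Cayley--Hamilton method
\cite[(2.2), (2.6), (3.2)]{oort}, and we include a full proof. The
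annihilator of a generator is used in a similar way in \cite{an,lnv}. The
two final reductions, (\ref{general}) and (\ref{end}), follow \cite{oort}
and \cite{yu}.

Section 2 states the standard facts on slopes and deformations that we
need. Section 3 treats a group with no additional structure. Section 4
brings in $\lambda$ and $\iota$ and proves the two theorems.

\section{Slopes and deformations}

\begin{para}\label{cyclic}
Write $W=W(k)$, $\sigma$ for its Frobenius, and $[t]$ for a Teichm\"uller
lift. Let $(M,F,V)$ be the covariant Dieudonn\'e module of a $p$-divisible
group $G$ of height $h$ over $k$. We form $NP(G)$ from the slopes of $V$.
Suppose that the vectors $V^nx$, $n\in\Z$, span $M[1/p]$, and that for
some $n$
\[ \sum_{m=0}^h c_mV^{n-m}x=0,\qquad c_m\in W,\quad c_0\in W^\times . \]
Then $NP(G)$ is the lower convex hull of the points $(m,\ord c_m)$. This is
the classical lemma \cite[p.~82, Lemma 2]{demazure}, rewritten by means of
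$V=pF^{-1}$.
\end{para}

\begin{para}\label{display}
Let $G$ be formal, of dimension $g$ and height $2g$. Choose any $W$-basis
$x_i,y_j$ ($0\le i,j<g$) of $M$ with $y_j\in VM$. Let $(R,\fm)$ be a
complete noetherian local $k$-algebra with residue field $k$. By the theory
of displays, the deformations of $G$ over $R$ are parametrized,
functorially in $R$, by the $g\times g$ matrices $(t_{ij})$ with entries in
$\fm$; see \cite{norman}, \cite[\S2.2]{zink} and
\cite[(1.12)--(1.14)]{oort}. The parametrization has the following
properties.
\begin{itemize}
\item[(i)] At a geometric point $R\to K$, the Dieudonn\'e module is
$W(K)\otimes_WM$ with the operators $F_t=\gamma F$ and $V_t=V\gamma^{-1}$.
Here $\gamma$ is the linear map
\[ \gamma x_i=x_i,\qquad \gamma y_j=y_j+\sum_i[t_{ij}]x_i . \]
\item[(ii)] Identify first order deformations with $\Hom_k(VM/pM,M/VM)$
through their Hodge filtrations. Then $t_{ij}=\tau_{ij}\epsilon$
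corresponds, up to sign, to the map $\tau:y_j\mapsto\sum_i\tau_{ij}x_i$.
\end{itemize}
\end{para}

\begin{para}\label{structure}
Let $\ul G=(G,\lambda,\iota)$ be as in the introduction. The action $\iota$
gives a grading $M=\bigoplus_{i\in\Z/f\Z}M^i$ for which $F$ has degree $1$
and $V$ has degree $-1$. The quasi-polarization gives a perfect alternating
form with $\langle Fz,z'\rangle=\langle z,Vz'\rangle^\sigma$. The $M^i$ are
mutually orthogonal of rank $2r$, and the form puts $M/VM$ and $VM/pM$ in
perfect duality.

The polygon $NP(G)$ is $f$-admissible. Indeed, it is symmetric because of
$\lambda$. Each isoclinic part of $M[1/p]$ has dimension divisible by $f$,
because $F$ permutes its $f$ graded pieces cyclically.

The universal deformation ring of $\ul G$ is a power series ring over $k$
with tangent space
\[ \Theta=\{\tau\in\Hom_k(VM/pM,M/VM)\ ;\ \deg\tau=0,\
   \langle\tau y,y'\rangle=\langle\tau y',y\rangle\}. \]
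This is the usual smoothness and Kodaira--Spencer statement for a PEL
problem with good reduction, and it holds for every $a$-number. See
\cite{norman}, \cite[\S5]{kottwitz} and \cite[(1.15)]{oort}; by \cite{lau}
the proof with displays also applies to groups which are not formal. An
element of $\Theta$ amounts to $f$ symmetric forms in $r$ variables, so
$\dim\Theta=|S|$.
\end{para}

\section{Cyclic Dieudonn\'e modules}

In this section $G$ has dimension $g$, height $2g$ and $a$-number
$\dim M/(FM+VM)=1$. We assume that it is local-local, which means that $F$
and $V$ are nilpotent on $M/pM$. Fix any $x\in M$ outside $FM+VM$.

\begin{lemma}\label{basis}
The vectors $F^ix$ $(0\le i<g)$ form a basis of $M/VM$, the vectors $V^jx$
$(1\le j\le g)$ form a basis of $VM/pM$, and $F^{g+1}M\subset pM$. There is
a relation
\begin{equation}\label{relation}
 F^gx=\sum_{i=0}^{g-1}a_iF^ix+\sum_{j=1}^{g}V^jb_jx
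\end{equation}
with $b_g\in W^\times$ and all the other $a_i,b_j$ in $pW$.
\end{lemma}

\begin{proof}
On the $g$-dimensional space $M/VM$ the operator $F$ is nilpotent, with
cokernel spanned by $x$. This gives the first basis, and
$F^gM\subset VM$. Hence $F^{g+1}M\subset pM$. The same argument for $V$ on
$M/FM$, followed by the bijection $V:M/FM\to VM/pM$, gives the second basis
and $V^{g+1}M\subset pM$.

The $2g$ vectors therefore form a $W$-basis of $M$, and we can expand
$F^gx$ as in (\ref{relation}). Since $F^gx\in VM$, we have $p\mid a_i$.
Applying $V$ and reducing modulo $p$ gives $p\mid b_j$ for $j<g$. Finally
$F^gx\notin pM$, because $F^{g-1}x\notin VM$. So $b_g$ is a unit.
\end{proof}

For $0\le i,j<g$ put
\begin{equation}\label{xy}
 x_i=F^ix,\qquad
 y_j=\sum_{l=j+1}^{g}V^{l-j}b_lx\ \equiv\ V^{g-j}b_gx\pmod{pM}.
\end{equation}
This is a basis of $M$ with $y_j\in VM$. We use it in (\ref{display}).

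\begin{prop}\label{hull}
Consider the deformation of $G$ over $R$ with parameters $t_{ij}\in\fm$.
Its Newton polygon at a prime $\fp$ of $R$ is the lower convex hull of
$NP(G)$ and the points
\[ (g+i-j,\ i)\qquad\text{with }t_{ij}\notin\fp . \]
\end{prop}

\begin{proof}
Put $y_g=0$ and $t_{ig}=0$. By (\ref{relation}) and (\ref{xy}) we have
$Fx_{g-1}=y_0+\sum a_ix_i$ and $y_{j-1}=V(y_j+b_jx)$ for $1\le j\le g$.
Take a geometric point $R\to K$ with kernel $\fp$. Since $F_t=\gamma F$ and
$V=V_t\gamma$, we get $x_i=F_t^ix$ and
\[ F_t^gx=y_0+\sum_i(a_i+[t_{i0}])x_i,\qquad
   y_{j-1}=V_t\Big(y_j+b_jx+\sum_i[t_{ij}]x_i\Big). \]
Thus $x$ generates the deformed module under $F_t$ and $V_t$. Substituting
for $y_0,y_1,\dots$ in turn gives
\[ \Big(\sum_jV_t^jb_j+\sum_ia_iF_t^i-F_t^g\Big)x
   +\sum_{i,j}V_t^j[t_{ij}]F_t^ix=0 . \]
As $F_t=pV_t^{-1}$, this reads
\[ \sum_{m=0}^{2g}(c_m+\delta_m)V_t^{g-m}x=0,\qquad
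   \delta_m=\sum_{g+i-j=m}p^i[t_{ij}]^{\sigma^{-j}}. \]
Here the $c_m\in W$ do not depend on $t$, $c_0$ is a unit, and
$\delta_0=0$.

The terms of $\delta_m$ have distinct exponents $i$. So $\ord\delta_m$ is
the least $i$ in the sum with $t_{ij}\notin\fp$, or $\infty$ if there is
none. The image in $K$ of such a $t_{ij}$ does not lie in $k$, because
$t_{ij}-c$ is a unit of $R$ for every $c\in k^\times$. Hence the leading
terms of $c_m$ and $\delta_m$ cannot cancel, and
\[ \ord(c_m+\delta_m)=\min(\ord c_m,\ \ord\delta_m). \]
Now apply (\ref{cyclic}) to the deformed module, and also to $M$ itself,
which is the case $t=0$.
\end{proof}

\section{Coordinates for the Newton strata}

\begin{para}
Let $\ul G$ and $R$ be as in Theorem~\ref{local}. Until (\ref{general}) we
assume that $G$ is local-local and nonzero. Choose the element $x$ of
Section~3 to be homogeneous, and number the grading so that $x\in M^0$.
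Forgetting $\lambda$ and $\iota$, the universal deformation of $\ul G$ is a
deformation of $G$ over $R$. It therefore has parameters $t_{ij}\in\fm$
with respect to the basis (\ref{xy}).

The map $(i,j)\mapsto(g+i-j,i)$ is injective. It identifies $S$ with the
set of pairs satisfying
\begin{equation}\label{pairs}
 0\le i\le j<g,\qquad i\equiv j\pmod f .
\end{equation}
For $s\in S$ we write $t_s$ for the corresponding $t_{ij}$.
\end{para}

\begin{lemma}\label{coordinates}
We have $R=k[[t_s\,;\,s\in S]]$.
\end{lemma}

\begin{proof}
By (\ref{structure}), $R$ is a power series ring in $|S|$ variables. So it
suffices to show that a tangent vector $\tau\in\Theta$ which kills all the
$t_s$ is zero. By (\ref{display})(ii), such a $\tau$ has $\tau_{ij}=0$ for
the pairs (\ref{pairs}). Modulo $p$, the vector $x_i$ has degree $i$ and
$y_j$ has degree $j-g\equiv j$. Hence also $\tau_{ij}=0$ when
$i\not\equiv j\pmod f$. It follows that
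\[ \tau y_j\in\sum_{i>j}kx_i . \]
On the other hand, (\ref{xy}) and $F^{g+1}M\subset pM$ give
\[ \langle x_i,y_l\rangle\equiv
   \langle F^{g+i-l}x,\ b_gx\rangle^{\sigma^{l-g}}\equiv0\pmod p
   \qquad\text{for }i>l . \]
So $\langle\tau y_j,y_l\rangle=0$ for $j\ge l$. This form is symmetric,
hence identically zero, and $\tau=0$.
\end{proof}

\begin{para}\label{locloc}
{\it Proof of Theorem~\ref{local} for local-local $G$.}
Let $\alpha$ and $\alpha'$ be $f$-admissible polygons. We claim:
\begin{equation}\label{vertices}
 \text{if every vertex of $\alpha$ in $S$ is on or above $\alpha'$, then
 $\alpha\ge\alpha'$.}
\end{equation}
Indeed, a vertex $(m,i)$ of $\alpha$ with $0<m\le g$ has $0\le i\le m/2$,
so it belongs to $S$. By symmetry all the vertices of $\alpha$ are then on
or above $\alpha'$. The claim follows since $\alpha'$ is convex.

Let $\nu$ be the Newton polygon at a prime $\fp$ of $R$. It is
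$f$-admissible by (\ref{structure}). Proposition~\ref{hull} shows that, for
$s\in S$,
\begin{itemize}
\item[(A)] if $t_s\notin\fp$, then $s$ is on or above $\nu$;
\item[(B)] if $s$ is a vertex of $\nu$, then $s$ lies on $NP(G)$ or
$t_s\notin\fp$.
\end{itemize}
If $\nu\ge\beta$, then $\fp\supset\fp_\beta$ by (A). Conversely, let
$\fp\supset\fp_\beta$. By (B) and $NP(G)\ge\beta$, every vertex of $\nu$ in
$S$ is on or above $\beta$, so $\nu\ge\beta$ by (\ref{vertices}). Thus
$\fp_\beta$, which is prime by Lemma~\ref{coordinates}, defines
$\cU^{\ge\beta}$.

Now take $\fp=\fp_\beta$. Every vertex $s\in S$ of $\beta$ has
$t_s\notin\fp$. By (A) and (\ref{vertices}) we get $\beta\ge\nu$, and so
$\nu=\beta$. The dimension of $\cU^{\ge\beta}$ is the number of points of
$S$ on or above $\beta$. There are $\lfloor lf-\beta(lf)\rfloor$ of them in
the column $m=lf$. \qed
\end{para}

\begin{para}\label{general}
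{\it Proof of Theorem~\ref{local} in general.}
Write $\ul G=\ul G'\times\ul G''$, with $G'$ local-local and $G''$ ordinary
of dimension $e$; then $f\mid e$. Let $R'$ and $S'$ be attached to
$\ul G'$. If $G'=0$, then $R'=k$ and $S'$ is empty.

A deformation $\cG$ of $\ul G$ has a canonical filtration
$\cG^{\rm mult}\subset\cG^0\subset\cG$. Its outer graded pieces are
multiplicative and \'etale, and its middle piece is a deformation of
$\ul G'$. This defines a map $R'\to R$. Taking the product with the
constant group $\ul G''$ defines a left inverse. So $R'\to R$ is injective
on cotangent spaces, and the coordinates of $R'$ extend to coordinates of
$R$. Index the old coordinates by $S'+(e,0)\subset S$, and the new ones by
the rest of $S$.

The polygon at $\fp$ arises from the polygon at $\fp\cap R'$ by adding the
slopes $0$ and $1$, each $e$ times. An $f$-admissible $\beta\le NP(G)$
vanishes on $[0,e]$, so it arises in the same way from an $f$-admissible
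$\beta'\le NP(G')$. The points of $S$ strictly below $\beta$ are exactly
the translates by $(e,0)$ of the points of $S'$ strictly below $\beta'$.
Hence $\fp_\beta=\fp_{\beta'}R$ and $\fp_\beta\cap R'=\fp_{\beta'}$. The
theorem for $\ul G$ now follows from (\ref{locloc}). \qed
\end{para}

\begin{example}
Take $f=3$, $r=2$ and $G$ supersingular. The coordinates are
$t_{03},t_{14},t_{25}$ in the column $m=3$, and $t_{00},t_{11},\dots,t_{55}$
in the column $m=6$. The supersingular locus is
\[ t_{03}=t_{14}=t_{00}=t_{11}=t_{22}=0 . \]
It has dimension $4$, in agreement with \cite[(5.7)]{yu}.
\end{example}

\begin{para}\label{end}
{\it Proof of Theorem~\ref{global}.}
Choose a geometric point $\Spec k\to\cM$ over $u$. In case (a), each $G_v$
has an $O_v$-linear principal quasi-polarization, and
$O_v=W(\F_{p^{f_v}})$ for the residue degree $f_v$.

Case (b) reduces to the same situation by Morita equivalence. The
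involution of $M_2(O_v)$ is of orthogonal type, so $b^*=J^{-1}b^tJ$ for a
symmetric matrix $J$. As $J$ normalizes $M_2(O_v)$, we may scale it to lie
in $\GL_2(O_v)$. Over any base, the compatible principal
quasi-polarizations of $G_v^2$ are then the maps $J\otimes\lambda_v$, where
$\lambda_v$ is an $O_v$-linear principal quasi-polarization of $G_v$. So
$\ul H_v$ and $\ul G_v$ have the same deformations, and passing from $H_v$
to $G_v$ halves the multiplicities of the slopes. Halve the multiplicities
of $\beta_v$ as well. In both cases $\beta_v$ is now $f_v$-admissible, by
the argument in (\ref{structure}), and $\beta_v\le NP(G_v)$.

Let $R_v$ be the deformation ring of $\ul G_v$. By the Serre--Tate theorem,
the complete local ring of $\cM_k$ at our point is the completed tensor
product $\widehat R$ of the $R_v$. By Theorem~\ref{local}, the ideals
$\fp_{\beta_v}$ together generate an ideal $\fp\subset\widehat R$ which is
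generated by a subset of the coordinates. So $\fp$ is prime, and
$\fp\cap R_v=\fp_{\beta_v}$ for every $v$. The image of $\fp$ under
$\Spec\widehat R\to\cM$ is a generization of $u$ with Newton polygon
$\ul\beta$. \qed
\end{para}

\end{document}
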